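\documentclass[a4paper,fleqn,11pt]{amsart}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newcommand{\ee}{\mathbb E}
\newcommand{\rr}{\mathbb R}
\newcommand{\cf}{\mathcal F}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\0}{\boldsymbol 0}
\newcommand{\bA}{{\boldsymbol A}}
\newcommand{\bB}{{\boldsymbol B}}
\newcommand{\bE}{{\boldsymbol E}}
\newcommand{\bF}{{\boldsymbol F}}
\newcommand{\bG}{{\boldsymbol G}}
\newcommand{\bH}{{\boldsymbol H}}
\newcommand{\bL}{{\boldsymbol L}}
\newcommand{\bR}{{\boldsymbol R}}
\newcommand{\bW}{{\boldsymbol W}}
\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\bk}{\boldsymbol\kappa}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{prp}{Property}
\newtheorem{assumption}{Assumption}
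\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[L\'evy-driven polling systems: elementary proofs]
{L\'evy-driven polling systems without colorings or martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a cyclic polling system with $N\ge1$ queues, L\'evy input and
service disciplines of branching type. Boxma, Ivanovs, Kosi\'nski and
Mandjes proved two main theorems about this model. The first identifies
the workload at the starts of cycles as a multi-type Ji\v{r}ina branching
process. The second gives the joint steady-state workload transform at an
arbitrary epoch.

We give short, elementary proofs of both theorems in their original
generality. The first reduces to a telescoping product. The second follows
from splitting one integral in two ways, which replaces the Kella--Whitt
martingale, optional sampling and Wald's identity.
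\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a \emph{polling model} one server is shared by several queues. It
attends to them in turn and loses some time whenever it moves on; see
\cite{Boon} for a survey. Whether the model can be solved explicitly
depends largely on the \emph{service disciplines}, which decide when the
server leaves a queue. For Poisson arrivals, Resing \cite{Resing} showed
that under disciplines with the \emph{branching property} the queue
lengths at the starts of cycles form a multi-type branching process with
immigration.

With L\'evy input there are no customers to count, and one studies the
vector of workloads. Eliazar \cite{Eliazar} treated gated service, and
Altman and Fiems \cite{AF} treated symmetric input. The general model is
due to Boxma, Ivanovs, Kosi\'nski and Mandjes \cite{BIKM}, whose paper has
two main theorems. Theorem~2 there states that the workloads at the starts
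of cycles form a branching process in the sense of Ji\v{r}ina
\cite{Jirina}. Its proof colors the fluid according to ancestry, shows by
backward induction that the offspring processes are subordinators, argues
that the colors are independent, and then computes the offspring and
immigration transforms separately. Theorem~3 there gives the joint
workload transform at an arbitrary epoch. Its proof uses the martingale of
Kella and Whitt \cite{KW}, optional sampling, the integrability of first
passage times and Wald's identity. The steady state that links the two
theorems is imported from Altman's work on stochastic recursions; see
\cite{Altman}.

Two later papers are close to ours. Boxma and Kella \cite{BK} allow L\'evy
input and general disciplines; they study the total workload, again with
martingales. Boxma, Kella and Kosi\'nski \cite{BKK} obtain the joint
transform without martingales, but only for independent compound Poisson
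inputs. They start from a counting identity of Eisenberg \cite{Eisenberg}:
service beginnings and visit completions, taken together, are the same
epochs as visit beginnings and service completions.

Our main observation is that Eisenberg's identity has a counterpart which
needs no customers. Splitting the interval $[0,\tau+h]$ once at $\tau$ and
once at $h$ gives, for any locally integrable $f$,
\begin{equation}\label{split}
\int_0^\tau f(t)\,dt+\int_\tau^{\tau+h}f(t)\,dt
=\int_0^h f(t)\,dt+\int_0^\tau f(t+h)\,dt .
\end{equation}
If $\tau$ is the length of a visit, the four integrals play the roles of
Eisenberg's four kinds of epochs, in the order listed. For an exponential
function of the workload, the shift by $h$ multiplies the mean of the
first integral by a known constant. Hence \eqref{split} is a linear
equation for that mean.

\subsection*{Contribution}
We reprove both main theorems of \cite{BIKM}, together with the limit
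theorem that connects them. Correlated inputs, Brownian components and
inputs that vary with the server's position are all covered. The results
belong to \cite{BIKM}, and no result of that paper is used in the proofs.

The proofs borrow several classical devices. The relations \eqref{motion}
below are the \emph{laws of motion} of polling theory, which go back to
Cooper and Murray \cite{CM}. Iterating them is standard for Poisson
arrivals \cite{Boon,BB}, and \cite{Eliazar} iterates transforms for gated
L\'evy systems. What we add is that this iteration proves the branching
structure by itself, so that no offspring has to be tracked.
Proposition~\ref{prop:area} is Dynkin's formula for an exponential
function. Our proof of it combines the shift of an integral, familiar from
semigroup theory \cite[Chapter~1]{EK}, with the conditioning on
$\{\tau>t\}$ from the usual proof of Wald's identity. This one proposition
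handles the visits, the switch-overs and the mean cycle length.

\subsection*{Organization of the paper}
Section~\ref{sec:model} sets up the model, and Section~\ref{sec:jirina}
treats Ji\v{r}ina processes. The two main theorems are proved in
Sections~\ref{sec:embedded} and~\ref{sec:arbitrary}, under the numbers
they carry in \cite{BIKM}. Section~\ref{sec:varying} covers varying input,
Section~\ref{sec:ergodic} comments on the steady state, and
Section~\ref{sec:discussion} concludes.

\subsection*{Notation}
Vectors are bold, $\be_i$ is the $i$th unit vector, and vector
inequalities hold in each coordinate. The Laplace--Stieltjes transform
(LST) of a non-negative random vector or variable is marked by a tilde:
$\tilde\bX(\bu)=\ee e^{-\bu\cdot\bX}$ for $\bu\ge\0$. L\'evy processes
start at $\0$ and have c\`adl\`ag paths. A L\'evy process $\bL$ without
negative jumps has a finite \emph{Laplace exponent} $\varphi$ on
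$\rr_+^N$, defined by $\ee e^{-\bu\cdot\bL(t)}=e^{-t\varphi(\bu)}$. It is
a \emph{subordinator} if all its coordinates are non-decreasing.

We use two textbook facts about transforms.
\begin{itemize}
\item[(F1)] If a sequence of LSTs converges pointwise on $\rr_+^N$ to a
function continuous at $\0$, then the limit is an LST and the
corresponding laws converge weakly.
\item[(F2)] If $e^{-t\kappa}$ is an LST for every $t\ge0$, then $\kappa$
is the Laplace exponent of a subordinator. This is the correspondence
between infinitely divisible laws and L\'evy processes
\cite[Chapter~2]{Sato}.
\end{itemize}

\section{Model description}\label{sec:model}

A server visits the queues $Q_1,\dots,Q_N$ cyclically. The visit to $Q_i$
is followed by a switch-over of random length $S_i>0$, independent of
everything else. During a switch-over the workload vector has the
increments of an $N$-dimensional subordinator $\bW$ with Laplace exponent
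$\phi$. During a visit to $Q_i$ it is driven by the L\'evy process
\[
\bA_i=(W_1,\dots,W_{i-1},A_i,W_{i+1},\dots,W_N)
\]
with Laplace exponent $\phi_i^{\bA}$. Here $A_i$ has no negative jumps and
$\ee A_i(1)<0$. The coordinates of these processes may be dependent. Each
visit and each switch-over depends on the past only through the workload
at its beginning.

The disciplines are required to have the branching property of
\cite{BIKM}.

\begin{prp}\label{branching}
For each $i$ there is an $N$-dimensional subordinator $\bH_i$, with
Laplace exponent $\eta_i$, such that a visit to $Q_i$ which begins with
workload $\bx$ ends with a workload distributed as
$\bx-x_i\be_i+\bH_i(x_i)$.
\end{prp}

Gated and exhaustive service are the standard examples; see
\cite[Section~2]{BIKM} for these and others.

\section{Multi-type Ji\v{r}ina processes}\label{sec:jirina}

Let $\bR_1,\dots,\bR_N$ be $N$-dimensional subordinators with Laplace
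exponents $\bk=(\kappa_1,\dots,\kappa_N)$, and let $\bG\ge\0$ be a random
vector. A \emph{multi-type Ji\v{r}ina branching process} (MTJBP) with
branching mechanism $\bk$ and immigration $\bG$ is a process with the law
of the sequence
\begin{equation}\label{recursion}
\bX^{n+1}=\sum_{i=1}^N\bR_i^{n+1}(X_i^n)+\bG^{n+1},\qquad n\ge0 .
\end{equation}
Here the $\bR_i^n$ and $\bG^n$ are copies of $\bR_i$ and $\bG$,
independent of each other and of $\bX^0\ge\0$. Since LSTs determine laws,
an equivalent requirement is
\begin{equation}\label{kernel}
\ee\bigl(e^{-\bu\cdot\bX^{n+1}}\mid\bX^0,\dots,\bX^n\bigr)
=\tilde\bG(\bu)\,e^{-\bX^n\cdot\bk(\bu)},\qquad\bu\ge\0 .
\end{equation}
Let $M=(\ee R_{i,j}(1))_{i,j}$ be the mean matrix, let $\bk^{(k)}$ be the
$k$th iterate of $\bk$, and put
\[
\Pi(\bu)=\prod_{k=0}^\infty\tilde\bG\bigl(\bk^{(k)}(\bu)\bigr).
\]
The next result is the subcritical part of \cite[Theorem~1]{BIKM}, which
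is quoted there from the literature.

\begin{theorem}\label{thm:limit}
Suppose that $\bg=\ee\bG$ and $M$ are finite, and that $M$ has spectral
radius less than $1$. Then $\Pi$ is the LST of the unique stationary law
of the MTJBP. This law has a finite mean, and $\bX^n$ converges to it in
distribution for every $\bX^0$.
\end{theorem}

\begin{proof}
Iterating \eqref{kernel} gives
\begin{equation}\label{iterate}
\ee e^{-\bu\cdot\bX^n}
=\ee e^{-\bX^0\cdot\bk^{(n)}(\bu)}
\prod_{k=0}^{n-1}\tilde\bG\bigl(\bk^{(k)}(\bu)\bigr).
\end{equation}
By Jensen's inequality, $\bk(\bu)\le M\bu$ and
$\tilde\bG(\bu)\ge e^{-\bg\cdot\bu}$. Hence
$\bk^{(n)}(\bu)\le M^n\bu\to\0$, so \eqref{iterate} tends to $\Pi(\bu)$,
and
\[
1\ge\Pi(\bu)\ge\exp\bigl(-\bg\cdot(I-M)^{-1}\bu\bigr).
\]
Thus $1-\Pi(\bu)=O(\|\bu\|)$. This gives convergence in distribution, by
(F1), and shows that the limit has a finite mean. The limit is stationary
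because $\Pi(\bu)=\tilde\bG(\bu)\Pi(\bk(\bu))$. It is the only stationary
law because it does not depend on $\bX^0$.
\end{proof}

\begin{rem}\label{rem:any}
Drop the hypotheses of Theorem~\ref{thm:limit}, and suppose only that some
stationary law exists. Giving $\bX^0$ this law in \eqref{iterate} shows
that $\Pi(\bu)\ge\ee e^{-\bu\cdot\bX^0}$, so $\Pi$ is continuous at $\0$.
By \eqref{iterate} with $\bX^0=\0$ and (F1), $\Pi$ is an LST, and it is
stationary as before. So whenever there is exactly one stationary law, its
LST is $\Pi$.
\end{rem}

\section{Polling systems as branching processes}\label{sec:embedded}

A cycle runs from one arrival of the server at $Q_1$ to the next. Let
$0=t_0<t_1<\cdots$ be these epochs, and let $\bB^n$ be the workload at
$t_n$. Within a given cycle, let $\bB_i$ and $\bE_i$ be the workloads at
the beginning and at the end of the visit to $Q_i$, and let $\bB_{N+1}$ be
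the workload at the end of the cycle.

\begin{theorem}\label{thm:branching}
Under Property~\ref{branching}, $(\bB^n)$ is an MTJBP. Its branching
mechanism is determined, for $i=N,\dots,1$ in turn, by
\begin{equation}\label{kappa}
\kappa_i(\bu)=\eta_i(\bu^i),\qquad\text{where }
\bu^i=\bigl(u_1,\dots,u_i,\kappa_{i+1}(\bu),\dots,\kappa_N(\bu)\bigr),
\end{equation}
and its immigration has LST
\begin{equation}\label{G}
\tilde\bG(\bu)=\prod_{i=1}^N\tilde S_i\bigl(\phi(\bu^i)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Take \eqref{kappa} and \eqref{G} as definitions of the functions $\bk$ and
$\tilde\bG$, and put $\bu^0=\bk(\bu)$. Whatever the law of $\bB_1$,
Property~\ref{branching} and the independence of the switch-overs give
\begin{equation}\label{motion}
\begin{aligned}
\tilde\bE_i(\bv)&=
\tilde\bB_i\bigl(v_1,\dots,v_{i-1},\eta_i(\bv),v_{i+1},\dots,v_N\bigr),\\
\tilde\bB_{i+1}(\bv)&=\tilde S_i\bigl(\phi(\bv)\bigr)\,\tilde\bE_i(\bv).
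\end{aligned}
\end{equation}
For $\bv=\bu^i$ the argument of $\tilde\bB_i$ is $\bu^{i-1}$. Therefore
\[
\tilde\bB_{i+1}(\bu^i)
=\tilde S_i\bigl(\phi(\bu^i)\bigr)\,\tilde\bB_i(\bu^{i-1}),
\qquad i=1,\dots,N .
\]
These relations telescope. Since $\bu^N=\bu$, a cycle that starts with
workload $\bx$ satisfies
\begin{equation}\label{cycle}
\tilde\bB_{N+1}(\bu)=\tilde\bG(\bu)\,e^{-\bx\cdot\bk(\bu)} .
\end{equation}
This holds regardless of the earlier history, so $(\bB^n)$ satisfies
\eqref{kernel}.

The same formula shows that $\tilde\bG$ and $\bk$ are of the required
kind. Taking $\bx=\0$ shows that $\tilde\bG$ is an LST. Omitting the
switch-overs and taking $\bx=t\be_i$ shows that $e^{-t\kappa_i}$ is an LST
for every $t\ge0$. By (F2), $\kappa_i$ is the Laplace exponent of a
subordinator.
\end{proof}

Together with Remark~\ref{rem:any}, this determines the steady state at
all polling and switching instants.

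\begin{cor}\label{cor}
Suppose that $(\bB^n)$ has a unique stationary law, as it does under the
conditions of Theorem~\ref{thm:limit}. For a cycle started in this law,
$\tilde\bB_1=\tilde\bB_{N+1}=\Pi$, and the other $\tilde\bB_i$ and
$\tilde\bE_i$ follow from \eqref{motion}.
\end{cor}

\begin{rem}
One may also want $(\bB^n)$ to satisfy \eqref{recursion} almost surely.
This is automatic on an extended probability space. The transfer theorem
\cite[Theorem~6.10]{Kallenberg} says that if $\xi$ and $\xi'$ have the
same law, and $\zeta'$ is a random element of a Borel space defined along
with $\xi'$, then on an extension there is a $\zeta$ such that
$(\xi,\zeta)$ has the law of $(\xi',\zeta')$. Take $\xi=(\bB^n)$,
$\xi'=(\bX^n)$ and $\zeta'=(\bR_i^n,\bG^n)_{i,n}$.
\end{rem}

\section{The workload at an arbitrary epoch}\label{sec:arbitrary}

Let $\tau_i(x)$ be the length of a visit that finds workload $x$ in $Q_i$.
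We call $\bL$ a L\'evy process \emph{for a filtration} $(\cf_t)$ if it is
adapted and $\bL(t+h)-\bL(t)$ is independent of $\cf_t$ for all
$t,h\ge0$. The following two assumptions are those of \cite{BIKM}.

\begin{assumption}\label{as:stop}
Each $\tau_i(x)$ is a stopping time of a filtration for which $\bA_i$ is a
L\'evy process.
\end{assumption}

\begin{assumption}\label{as:work}
For each $x\ge0$, $\tau_i(x)\le\inf\{t\ge0:A_i(t)=-x\}$ almost surely.
\end{assumption}

The process $A_i$ has no negative jumps, and $A_i(n)\to-\infty$ by the law
of large numbers. So $\tau_i(x)$ is almost surely finite, and a visit that
begins with workload $\bx$ follows the path $\bx+\bA_i(t)$,
$0\le t\le\tau_i(x_i)$, which stays in $\rr_+^N$.

\begin{prop}\label{prop:area}
Let $\bL$ be a L\'evy process for $(\cf_t)$, with no negative jumps and
with Laplace exponent $\varphi$. Let $\bx\ge\0$, and let $\tau$ be an
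almost surely finite stopping time such that $\bX(t)=\bx+\bL(t)\ge\0$ on
$[0,\tau]$. If $\bu\ge\0$ and $\varphi(\bu)\ne0$, then
\begin{equation}\label{area}
\ee\int_0^\tau e^{-\bu\cdot\bX(t)}\,dt
=\frac{e^{-\bu\cdot\bx}-\ee e^{-\bu\cdot\bX(\tau)}}{\varphi(\bu)} .
\end{equation}
\end{prop}

\begin{proof}
Put $f(t)=e^{-\bu\cdot\bX(t)}$, so that $f\le1$ on $[0,\tau]$. We may
assume that $\tau$ is bounded, since \eqref{area} passes from
$\tau\wedge n$ to $\tau$ by monotone and bounded convergence. For any
$\bu\ge\0$ and $h>0$ let
\[
J(\bu)=\ee\int_0^\tau f(t)\,dt<\infty,\qquad
Y_h(\bu)=\frac1h\int_\tau^{\tau+h}f(t)\,dt .
\]
The increment $\bL(t+h)-\bL(t)$ is independent of $\cf_t$, and
$\{\tau>t\}\in\cf_t$. Hence
\[
\ee\bigl[f(t+h);\tau>t\bigr]
=e^{-h\varphi(\bu)}\,\ee\bigl[f(t);\tau>t\bigr].
\]
Integrating over $t\ge0$ shows that the last integral in \eqref{split} has
mean $e^{-h\varphi(\bu)}J(\bu)$. Also
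$\ee f(t)=e^{-\bu\cdot\bx}e^{-t\varphi(\bu)}$. Taking means in
\eqref{split} and rearranging, we get
\begin{equation}\label{window}
\ee Y_h(\bu)=\bigl(e^{-\bu\cdot\bx}-\varphi(\bu)J(\bu)\bigr)\,
\frac1h\int_0^h e^{-t\varphi(\bu)}\,dt .
\end{equation}
Now let $h\downarrow0$. By right continuity, $Y_h(\bu)\to f(\tau)$. The
means converge too, because the $Y_h(\bu)$ with $h\le1$ are bounded in
$L^2$. Indeed, $Y_h(\bu)^2\le Y_h(2\bu)$ by the Cauchy--Schwarz
inequality, and \eqref{window} holds for $2\bu$ as well. Thus
$\ee f(\tau)=e^{-\bu\cdot\bx}-\varphi(\bu)J(\bu)$.
\end{proof}

Start the system in a stationary law of $(\bB^n)$. Let $\bF(t)$ be the
workload at time $t$, let $C$ be the length of the first cycle, and
suppose that $\ee C<\infty$. As in \cite{BIKM}, the steady-state workload
$\bF$ at an arbitrary epoch is specified by the cycle average
\begin{equation}\label{average}
\tilde\bF(\bu)=\frac1{\ee C}\,\ee\int_0^C e^{-\bu\cdot\bF(t)}\,dt .
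\end{equation}
Stationarity and $\ee C<\infty$ only express that this steady state
exists; they are tacit in \cite{BIKM}. We return to them in
Section~\ref{sec:ergodic}.

\begin{theorem}\label{thm:arbitrary}
Under Property~\ref{branching} and Assumptions~\ref{as:stop}
and~\ref{as:work},
\begin{equation}\label{main}
\tilde\bF(\bu)=
\frac{\displaystyle\sum_{i=1}^N\left(
\frac{\tilde\bB_i(\bu)-\tilde\bE_i(\bu)}{\phi_i^{\bA}(\bu)}
+\frac{\tilde\bE_i(\bu)-\tilde\bB_{i+1}(\bu)}{\phi(\bu)}\right)}
{\displaystyle\sum_{i=1}^N\bigl(\ee S_i+\ee\tau_i(1)\,\ee B_{i,i}\bigr)} .
\end{equation}
Here $\bB_i$ and $\bE_i$ refer to the stationary cycle (see
Corollary~\ref{cor}), $B_{i,i}$ is the $i$th coordinate of $\bB_i$, and
$0\cdot\infty=0$. At a zero of $\phi_i^{\bA}$ or $\phi$, the corresponding
quotient is read as in Remark~\ref{rem:zeros}.
\end{theorem}

\begin{proof}
For each period of the cycle, condition on the workload $\bx$ at its
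beginning, apply \eqref{area}, and average over $\bx$. For the visit to
$Q_i$ take $(\bL,\tau)=(\bA_i,\tau_i(x_i))$. For the following switch-over
take $(\bL,\tau)=(\bW,S_i)$, with $S_i$ included in $\cf_0$. This produces
the two quotients with index $i$ in \eqref{main}. So the numerator of
\eqref{main} is the expected integral in \eqref{average}.

Since $\ee C=\sum_i(\ee S_i+\ee\tau_i(B_{i,i}))$, it remains to show that
$\ee\tau_i(x)$ is linear in $x$. For $\theta>0$, Jensen's inequality gives
$\phi_i^{\bA}(\theta\be_i)\le\theta\,\ee A_i(1)<0$. Apply \eqref{area} to
a visit with $\bx=x\be_i$ and $\bu=\theta\be_i$. By
Property~\ref{branching},
\[
\ee\int_0^{\tau_i(x)}e^{-\theta(x+A_i(t))}\,dt
=\frac{e^{-\theta x}-e^{-x\eta_i(\theta\be_i)}}
{\phi_i^{\bA}(\theta\be_i)} .
\]
The left side is non-negative, so $\eta_i(\theta\be_i)\le\theta$. As
$\theta\downarrow0$, the left side increases to $\ee\tau_i(x)$, while
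$\eta_i(\theta\be_i)/\theta\to\ee H_{i,i}(1)\le1$ and
$\phi_i^{\bA}(\theta\be_i)/\theta\to\ee A_i(1)$. Hence
\[
\ee\tau_i(x)=x\,\frac{1-\ee H_{i,i}(1)}{-\ee A_i(1)},
\]
which is finite and linear in $x$.
\end{proof}

\begin{rem}\label{rem:zeros}
Each quotient in the numerator of \eqref{main} stands for the expected
integral of $e^{-\bu\cdot\bF(t)}$ over one period. This is continuous on
$\rr_+^N$, because $\ee C<\infty$. The exponent $\phi_i^{\bA}$ is analytic
in the open orthant and not identically zero, so its zeros are nowhere
dense. At those zeros the first quotient is therefore determined by
continuity. If $\phi(\bu)=0$, then $\bu\cdot\bW\equiv0$, and the second
quotient stands for $\tilde\bE_i(\bu)\,\ee S_i$.
\end{rem}

\section{Varying input}\label{sec:varying}

In \cite[Section~6]{BIKM} each period may have its own input. The $i$th
switch-over is then fed by a subordinator with Laplace exponent
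$\hat\phi_i$, and the coordinates of $\bA_i$ other than the $i$th are
subordinators that may depend on $i$.

Our proofs treat one period at a time and use no relation between the
inputs of different periods. Hence Theorems~\ref{thm:branching}
and~\ref{thm:arbitrary} and Corollary~\ref{cor} hold for this model, with
the same proofs. One only writes $\hat\phi_i$ for $\phi$ in the $i$th
factor of \eqref{G}, in \eqref{motion}, and in the $i$th summand of
\eqref{main}.

\section{Ergodicity}\label{sec:ergodic}

We add two comments on the cycle average \eqref{average}. Neither is
needed for the proofs above.

First, suppose that the $S_i$, the $\bH_i(1)$ and the switch-over inputs
have finite means. Then each period turns an integrable workload into an
integrable one, so $\bg$ and $M$ are finite. If $M$ has spectral radius
less than $1$, Theorem~\ref{thm:limit} provides a stationary law with a
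finite mean. All $\ee B_{i,i}$ are then finite. The computation of $\ee C$
in the proof of Theorem~\ref{thm:arbitrary} did not use its finiteness,
and it now shows that $\ee C<\infty$.

Second, if the stationary law is unique and $\ee C<\infty$, then
\eqref{average} is also the long-run time average of the system started in
that law. To see this, consider the triples
\[
\Bigl(\bB^n,\ t_n-t_{n-1},\
\int_{t_{n-1}}^{t_n}e^{-\bu\cdot\bF(t)}\,dt\Bigr),\qquad n\ge1 .
\]
They form a stationary Markov chain whose transitions depend only on the
first entry. Its invariant law is therefore unique as well, so the chain
is ergodic. Apply Birkhoff's theorem to the second and third entries.
Since $t_{n+1}/t_n\to1$ and the integrand is non-negative, we obtain
$t^{-1}\int_0^te^{-\bu\cdot\bF(s)}\,ds\to\tilde\bF(\bu)$ almost surely.

\section{Discussion and concluding remarks}\label{sec:discussion}

Each main theorem now rests on a single identity. Formula \eqref{cycle}
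gives the offspring exponents, the immigration transform and their
independence at once, and it also shows that the exponents belong to
subordinators. Formula \eqref{split} leads to every term of \eqref{main},
including the mean visit times, and it needs the independence of
increments only at deterministic times.

The coloring in \cite{BIKM} remains useful as an interpretation, since it
says which part of the fluid descends from which queue. We have not
revisited the supercritical case or the stability criterion in terms of
input rates \cite[Section~7]{BIKM}; the two main theorems do not depend on
them.

\begin{thebibliography}{99}
\small

\bibitem{Altman} E.~Altman. Stochastic recursive equations with
applications to queues with dependent vacations. \emph{Ann. Oper. Res.}
112 (2002), 43--61.

\bibitem{AF} E.~Altman and D.~Fiems. Expected waiting time in symmetric
polling systems with correlated walking times. \emph{Queueing Syst.} 56
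(2007), 241--253.

\bibitem{Boon} M.A.A.~Boon, R.D.~van der Mei and E.M.M.~Winands.
Applications of polling systems. \emph{Surv. Oper. Res. Manag. Sci.} 16
(2011), 67--82. arXiv:1408.0136.

\bibitem{BB} S.C.~Borst and O.J.~Boxma. Polling models with and without
switchover times. \emph{Oper. Res.} 45 (1997), 536--543.

\bibitem{BIKM} O.J.~Boxma, J.~Ivanovs, K.M.~Kosi\'nski and M.~Mandjes.
L\'evy-driven polling systems and continuous-state branching processes.
\emph{Stoch. Syst.} 1 (2011), 411--436. arXiv:1006.0384. Numbering refers
to the arXiv version.

\bibitem{BK} O.J.~Boxma and O.~Kella. Decomposition results for stochastic
storage processes and queues with alternating L\'evy inputs.
\emph{Queueing Syst.} 77 (2014), 97--112. arXiv:1210.2213.

\bibitem{BKK} O.J.~Boxma, O.~Kella and K.M.~Kosi\'nski. Queue lengths and
workloads in polling systems. \emph{Oper. Res. Lett.} 39 (2011), 401--405.
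arXiv:1106.0964.

\bibitem{CM} R.B.~Cooper and G.~Murray. Queues served in cyclic order.
\emph{Bell Syst. Tech. J.} 48 (1969), 675--689.

\bibitem{Eisenberg} M.~Eisenberg. Queues with periodic service and
changeover time. \emph{Oper. Res.} 20 (1972), 440--451.

\bibitem{Eliazar} I.~Eliazar. Gated polling systems with L\'evy inflow and
inter-dependent switchover times: a dynamical-systems approach.
\emph{Queueing Syst.} 49 (2005), 49--72.

\bibitem{EK} S.N.~Ethier and T.G.~Kurtz. \emph{Markov Processes:
Characterization and Convergence}. Wiley, 1986.

\bibitem{Jirina} M.~Ji\v{r}ina. Stochastic branching processes with
continuous state space. \emph{Czechoslovak Math. J.} 8 (1958), 292--313.

\bibitem{Kallenberg} O.~Kallenberg. \emph{Foundations of Modern
Probability}, 2nd edition. Springer, 2002.

\bibitem{KW} O.~Kella and W.~Whitt. Useful martingales for stochastic
storage processes with L\'evy input. \emph{J. Appl. Probab.} 29 (1992),
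396--403.

\bibitem{Resing} J.A.C.~Resing. Polling systems and multitype branching
processes. \emph{Queueing Syst.} 13 (1993), 409--426.

\bibitem{Sato} K.~Sato. \emph{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge University Press, 1999.

\end{thebibliography}
\end{document}
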